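\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Chern classes and non-characteristic pullback]
{Chern classes and non-characteristic pullback\\ by a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sch\"urmann's Verdier-Riemann-Roch theorem for
Chern-Schwartz-MacPherson classes under non-characteristic pullback, and of the
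resulting intersection formula for splayed or transversal constructible functions.
It covers the complex analytic and the algebraic case, and works directly from
MacPherson's definitions. The pullback of a characteristic cycle is identified by one
explicit homotopy, whose zeros are controlled by the curve selection lemma.
Nearby cycles, vanishing cycles and stratified Morse theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $Y$ be closed subspaces of a complex analytic or algebraic manifold $M$,
and let $d\colon M\to M\times M$ be the diagonal. When $X$ and $Y$ meet transversally in a
suitable sense, their Chern-Schwartz-MacPherson classes satisfy
\begin{equation}\label{eq:intro}
d^!\bigl(c_*(X)\times c_*(Y)\bigr)=c(TM)\cap c_*(X\cap Y)\in H_*(X\cap Y)\:.
\end{equation}
Throughout, $H_i$ stands for Borel-Moore homology $H^{BM}_{2i}(-,\bZ)$ or, in the
algebraic case, for the Chow group $CH_i$. Aluffi and Faber \cite{AF} conjectured
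\eqref{eq:intro} for splayed subspaces. Sch\"urmann \cite{Sch} proved their conjecture
for all constructible functions, under the following weaker hypothesis on the
characteristic cycle $CC$.

\begin{defn}
A morphism of manifolds $f\colon M\to N$ is \emph{non-characteristic} for a closed conic
set $C\subset T^*N$ if $df_x^*\eta\neq0$ for every $x\in M$ and every nonzero
$\eta\in C$ over $f(x)$.
\end{defn}

Write $F(X)$ for the group of constructible functions on $X$. Formula \eqref{eq:intro} is
the case $\alpha=1_X$, $\beta=1_Y$ of the next statement.

\begin{thm}[{\cite[Thm.~1.2]{Sch}}]\label{thm:int}
Let $\alpha\in F(X)$ and $\beta\in F(Y)$. Suppose that $d$ is non-characteristic for
$\supp CC(\alpha\times\beta)$, as happens when $\alpha$ and $\beta$ are splayed or
stratified transversal. Then
$$d^!\bigl(c_*(\alpha)\times c_*(\beta)\bigr)=c(TM)\cap c_*(\alpha\cdot\beta)\in H_*(X\cap Y)\:,$$
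and hence $c_*(\alpha)\cdot c_*(\beta)=c(TM)\cap c_*(\alpha\cdot\beta)$ in $H_*(M)$.
\end{thm}

This is a consequence of the main result of \cite{Sch}, a theorem of
Verdier-Riemann-Roch type.

\begin{thm}[{\cite[Thm.~1.4]{Sch}}]\label{thm:VRR}
Let $f\colon M\to N$ be a morphism of complex analytic or algebraic manifolds, $Y\subset N$ a
closed subspace and $X=f^{-1}(Y)$. If $\gamma\in F(Y)$ and $f$ is non-characteristic for
$\supp CC(\gamma)$, then
$$f^!\bigl(c(TN)^{-1}\cap c_*(\gamma)\bigr)=c(TM)^{-1}\cap c_*(f^*\gamma)\in H_*(X)\:.$$
\end{thm}

We give a simpler proof of both theorems in the same generality. The difficulty lies in
showing that the pullback of the cycle $CC(\gamma)$ is $\pm CC(f^*\gamma)$. In \cite{Sch}
this is reduced to projections and, by induction, to inclusions of hypersurfaces. For a
hypersurface, two substantial theorems are then quoted. The first is Sabbah's
\cite[Thm.~4.3]{Sab}, which identifies the specialization of a relative conormal space with
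the characteristic cycle of the nearby cycles. The second shows that the vanishing cycles are
zero; it is either the theorem of Brasselet, L\^e and Seade \cite{BLS} or the micro-local
index formula of \cite{Sch3}.

There are related results under other hypotheses. The one in \cite[Cor.~0.1]{Sch4} rests on
Verdier specialization, and assumes compactness in the analytic case. The sheaf theoretic
pullback formula \cite[Prop.~9.4.3]{KS} imposes its condition on the micro-support, which can be
larger than the support of the cycle. For sections transversal to a Whitney
stratification see also \cite[\S1]{PP}.

Our proof treats all morphisms $f$ at once. By the definition of the Euler obstruction,
$\gamma(0)$ is the index of the map $\eta-\bar y$ on $CC(\gamma)$, where $(y,\eta)$ are local
coordinates of $T^*N$. On $M\times\supp CC(\gamma)$ we consider the homotopy
\begin{equation}\label{eq:H}
H_u(x,y,\eta)=\Bigl(u\,\eta-\overline{y-f(x)}\,,\ (1-u)\,df_x^*\eta-\bar x\Bigr)\:,
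\qquad 0\le u\le1\:.
\end{equation}
Up to sign, the index of $H_1$ is the value of $f^*\gamma$, and the index of $H_0$ is the
value of the function belonging to the pulled back cycle. So it suffices to see that the zero
at the origin stays isolated, and this takes a few lines. Besides the definition of $c_*$ and
the standard formalism of intersection theory, we use only the existence of Whitney
$a$-regular stratifications and the curve selection lemma. Even the functoriality of $c_*$
is not used.

The step we believe to be new is the homotopy \eqref{eq:H}, that is, the proof of
Theorem~\ref{thm:CC}. The passage from Theorem~\ref{thm:VRR} to Theorem~\ref{thm:int} and the
Segre class computation in Lemma~\ref{lem:pull} follow \cite{Sch}. The two formulas of
Lemma~\ref{lem:nash} are also known: for the first see \cite[Thm.~11.7]{Gi} and
\cite[Cor.~3.43]{MS}, and for the second \cite[Lemme~1.2.1]{Sab} and \cite[Lemma~1]{Ken}.
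All of these are proved below.

\section{Transversal constructible functions}
In this section we fix the definitions and deduce Theorem~\ref{thm:int} from
Theorem~\ref{thm:VRR}. We put $m=\dim M$ and $n=\dim N$. Sums of cycles or functions are finite
in the algebraic case and locally finite in the analytic case.

Let $h$ be a continuous section of a complex vector bundle of rank $r$ on a complex space $W$.
Cap product with the pullback of the Thom class gives
$$h^!\colon H^{BM}_j(W)\to H^{BM}_{j-2r}(h^{-1}(0))\:.$$
If $a\in H^{BM}_{2r}(W)$ and $h^{-1}(0)$ is compact, the \emph{index} of $h$ on $a$ is
$\ind(h;a):=\deg h^!a$. It depends only on a neighbourhood of $h^{-1}(0)$. We write $\ind_0$
for the contribution of an isolated zero at the origin of a coordinate system. The naturality
and multiplicativity of Thom classes give the usual rules:
\begin{itemize}
\item[(i1)] The index is constant in a homotopy whose zeros stay in a compact set.
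In particular $h$ and $-h$ have the same index.
\item[(i2)] $\ind(h;\rho_*a)=\ind(\rho^*h;a)$ for a proper map $\rho$.
\item[(i3)] $\ind((g,h);a)=\ind(h;g^!a)$ for a section $(g,h)$ of a direct sum, in
either order. For a map $g\colon W\to\bC^k$ one has $(-\bar g)^!=(-1)^kg^!$.
\end{itemize}

Next we recall MacPherson's construction \cite{MP}. Let $Z\subset Y\subset N$ be closed,
with $Z$ irreducible of dimension $k$. Let $\nu\colon\tilde Z\to Z$ be the Nash blow-up and
$\tilde T\subset\nu^*TN$ the Nash bundle. The Chern-Mather class of $Z$ is
$c^M_*(Z)=\nu_*(c(\tilde T)\cap[\tilde Z])$.
Take any holomorphic coordinates $y$ centred at a point $p\in N$. The form
$\bar y\cdot dy=\sum\bar y_j\,dy_j$ induces a section $\sigma$ of the complex dual
$\tilde T^*$. Over a small neighbourhood of $p$ it vanishes exactly on $\nu^{-1}(p)$, and
the local Euler obstruction is
\begin{equation}\label{eq:Eu}
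Eu_Z(p)=(-1)^k\ind(\sigma;[\tilde Z])\:.
\end{equation}
(MacPherson uses the section $d|y|^2=2\re\sigma$ of the real dual. Taking real parts changes
the orientation by $(-1)^k$.) The functions $Eu_Z$ form a basis of $F(Y)$, and $c_*$ and $CC$
are defined on it by
$$c_*(Eu_Z)=c^M_*(Z)\:,\qquad CC(Eu_Z)=(-1)^k[T^*_ZN]\:.$$
Here the conormal variety $T_Z^*N$ is the closure of the conormal bundle of $Z_{reg}$; it is
irreducible of dimension $n$. Thus $CC$ is an isomorphism from $F(Y)$ to the group of linear
combinations of conormal varieties over $Y$. It commutes with passing to the analytic
topology and with restriction to open subsets.

Finally, for a space $W$ over $N$, the Gysin map
$f^!\colon H_i(W)\to H_{i+m-n}(M\times_NW)$ is the refined intersection of $[M]\times a$ with
the graph of $f$. It commutes with proper pushforward, restriction to open subsets, Chern
classes and the cycle map \cite[Ch.~6, \S8.1, \S19.2]{Fu}. In Borel-Moore homology and in local
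coordinates $x$ on $M$ and $y$ on $N$, it reads
\begin{equation}\label{eq:gysin}
f^!a=(y-f(x))^!\,([M]\times a)\:.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:int}, given Theorem~\ref{thm:VRR}]
The Nash blow-up of $Z\times Z'$ is $\tilde Z\times\tilde Z'$. Its Nash bundle is the sum of
those of the factors, and its section $\sigma$ is the pair of their sections. So $Eu$ and
$c^M_*$ are multiplicative, as are conormal varieties. By linearity (compare \cite{K}),
\begin{equation}\label{eq:mult}
c_*(\alpha\times\beta)=c_*(\alpha)\times c_*(\beta)\:,\qquad
CC(\alpha\times\beta)=CC(\alpha)\times CC(\beta)\:.
\end{equation}
Apply Theorem~\ref{thm:VRR} to $d$ and $\alpha\times\beta$. As
$d^*T(M\times M)=TM\oplus TM$, it gives
$$c(TM)^{-2}\cap d^!\bigl(c_*(\alpha)\times c_*(\beta)\bigr)=c(TM)^{-1}\cap c_*(\alpha\cdot\beta)\:.$$
This is the first formula, and the second is its image in $H_*(M)$.

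It remains to check the two special cases named in the theorem. By \eqref{eq:mult}, $d$ is
non-characteristic if and only if $\supp CC(\alpha)$ and $\supp CC(\beta)$ share no nonzero
covector. This is verified in the next two examples.
\end{proof}

\begin{ex}
The functions $\alpha$ and $\beta$ are \emph{splayed} if near each point of $X\cap Y$ there is
an analytic splitting $M=V_1\times V_2$ with $\alpha=\alpha'\times1_{V_2}$ and
$\beta=1_{V_1}\times\beta'$. By \eqref{eq:mult}, the covectors of $CC(\alpha)$ then lie in
$T^*V_1\oplus0$ and those of $CC(\beta)$ in $0\oplus T^*V_2$. A common one is zero.
\end{ex}

\begin{ex}
The functions $\alpha$ and $\beta$ are \emph{stratified transversal} if they are constant on
the (connected) strata $S$ and $S'$ of Whitney stratifications of $X$ and $Y$, with each $S$
transversal to each $S'$. The functions $Eu_{\bar S}$ are constant on the strata
\cite[Cor.~10.2]{BS}, so $\alpha$ is a combination of them, by triangularity. Condition~$a$ then
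gives $\supp CC(\alpha)\subset\bigcup_ST^*_SM$, and likewise for $\beta$. A common covector at
$p$ annihilates $T_pS+T_pS'=T_pM$, so it is zero.
\end{ex}

\section{Pullback of characteristic cycles}
We now prove Theorem~\ref{thm:VRR}. Put $\Lambda=CC(\gamma)$ and $C=\supp\Lambda$. Let
$\hat\Lambda$ and $\hat C=\bP(C\oplus\one)$ be their closures in the bundle of lines
$\bP(T^*N\oplus\one)|Y$. The Segre class of $\Lambda$ is
$$s(\Lambda)=q_*\bigl(c(\cO(-1))^{-1}\cap\hat\Lambda\bigr)\in H_*(Y)\:,$$
where $q$ denotes the projection of a projective bundle to its base. We abbreviate
$\tilde c(\gamma)=c(TN)^{-1}\cap c_*(\gamma)$, and a subscript $i$ denotes the component
in $H_i$. Both $\gamma$ and $\tilde c(\gamma)$ can be read off from $\Lambda$.

\begin{lem}\label{lem:nash}
Let $y$ be holomorphic coordinates centred at any point of $N$, and let $(y,\eta)$ be the induced
coordinates of $T^*N$. Then
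$$\text{\rm(a)}\quad\gamma(0)=\ind_0(\eta-\bar y;\Lambda)\:,\qquad\qquad
\text{\rm(b)}\quad\tilde c_i(\gamma)=(-1)^is_i(\Lambda)\:.$$
\end{lem}

\begin{proof}
By linearity let $\gamma=(-1)^kEu_Z$ and $\Lambda=[T^*_ZN]$, with $k=\dim Z$. Define a vector
bundle $K$ on $\tilde Z$ by the exact sequence
$$0\to K\to\nu^*T^*N\to\tilde T^*\to0\:.$$
The natural map $K\to T^*_ZN$ is proper and is an isomorphism over $Z_{reg}$, so it sends
$[K]$ to $\Lambda$. The same holds for the projective completions.

(a) By (i2) we may compute the index on $K$, over a small neighbourhood of $0$. Split
$\nu^*T^*N=K\oplus K^\perp$ orthogonally and identify $K^\perp$ with $\tilde T^*$. Then
$\bar y=(\kappa,\sigma)$ for a section $\kappa$ of $K$, and
$\eta-\bar y=(\eta-\kappa,-\sigma)$. Both $\sigma$ and $\kappa$ vanish on $\nu^{-1}(0)$, and
$\sigma$ vanishes nowhere else. So all the sections $(\eta-u\kappa,-\sigma)$, $0\le u\le1$, have
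the same compact zero set. The tautological section $\eta$ has $\eta^![K]=[\tilde Z]$. By (i1),
(i3) and \eqref{eq:Eu} the index is therefore
$$\ind((\eta,-\sigma);[K])=\ind(\sigma;[\tilde Z])=\gamma(0)\:.$$

(b) The Segre class of the vector bundle $K$ is $c(K)^{-1}\cap[\tilde Z]$
\cite[Prop.~4.1]{Fu}. Hence
$$s(\Lambda)=\nu_*\bigl(c(K)^{-1}\cap[\tilde Z]\bigr)
=c(T^*N)^{-1}\cap\nu_*\bigl(c(\tilde T^*)\cap[\tilde Z]\bigr)\:.$$
Dualizing the two bundles multiplies the component in $H_i$ by $(-1)^{k-i}$ and gives
$\tilde c(Eu_Z)=(-1)^k\tilde c(\gamma)$.
\end{proof}

The only property of $C$ we need, apart from being conic of pure dimension $n$, is its isotropy.

\begin{lem}\label{lem:iso}
Let $\varphi\colon P\to N$ be a smooth map from a nonempty real manifold. There is a nonempty
open set $U\subset P$ such that $\eta\circ d\varphi_z=0$ for all $z\in U$ and all $\eta\in C$
over $\varphi(z)$.
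\end{lem}

\begin{proof}
By \cite{Wh}, $N$ has an $a$-regular stratification in which the base $Z$ of each component
$T^*_ZN$ of $C$ is a union of strata. Condition~$a$ says that the union of the conormal bundles
of the strata is closed, so this union contains $C$. Take a stratum $S$ of largest dimension
among those meeting $\varphi(P)$. Then $U=\varphi^{-1}(S)$ is open, and $d\varphi$ maps $TU$
into $TS$.
\end{proof}

From now on $f$ is non-characteristic for $C$. Consider
$$t\colon B:=M\times_NC\to T^*M\:,\qquad t(x,\eta)=df_x^*\eta\:.$$

\begin{lem}\label{lem:pull}
The map $t$ is finite, and $\Lambda':=t_*f^!\Lambda$ equals $CC(\delta)$ for some
$\delta\in F(X)$. Moreover $f^!s(\Lambda)=s(\Lambda')$ in $H_*(X)$.
\end{lem}

\begin{proof}
Since $f$ is non-characteristic, $[\eta:\lambda]\mapsto[df^*\eta:\lambda]$ defines a morphism
$$\hat t\colon M\times_N\hat C\to\bP(T^*M\oplus\one)|X\:,\qquad\text{with}\quad
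\hat t^*\cO(-1)\simeq\cO(-1)\:.$$
It is proper, because its source is proper over $X$. As $B=\hat t^{-1}(T^*M)$, the map $t$ is
proper too. Its fibres are compact analytic subsets of vector spaces, so it is finite.

Let $B_0$ be an irreducible component of $B$. Then $\dim B_0\ge m$, since $B$ is locally cut out
of $M\times C$ by $n$ equations. As $B_0$ is conic, its image $Z'\subset X$ is its intersection
with the zero section, and so is a closed irreducible subspace. By Lemma~\ref{lem:iso} for
$f|Z'_{reg}$, the map $t$ sends a nonempty open subset of $B_0$ into $T^*_{Z'}M$. Hence it sends
all of $B_0$ there. Since $t$ is finite and $T^*_{Z'}M$ is irreducible of dimension $m$, we get
$t(B_0)=T^*_{Z'}M$. Thus $C':=t(B)$ is a locally finite union of conormal varieties, and
$\Lambda'\in H_m(C')$ is a linear combination of them. This gives $\delta$.

The class $\hat t_*f^!\hat\Lambda\in H_m(\hat C')$ is a cycle of top dimension. It is determined
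by its restriction $\Lambda'$ to the dense open subset $C'$, so it equals $\hat\Lambda'$. By base
change and the projection formula,
$$f^!s(\Lambda)=q_*\bigl(c(\cO(-1))^{-1}\cap f^!\hat\Lambda\bigr)
=q_*\bigl(c(\cO(-1))^{-1}\cap\hat t_*f^!\hat\Lambda\bigr)=s(\Lambda')\:.\qedhere$$
\end{proof}

We come to the main step, which recovers \cite[Thm.~3.3]{Sch}. It uses the \emph{curve selection
lemma} \cite[\S8.2]{KS}: if $p$ is in the closure of a semianalytic set $A$, there is a real
analytic curve $\tau\mapsto p(\tau)$, defined near $0$, with $p(0)=p$ and $p(\tau)\in A$ for
$\tau>0$.

\begin{thm}\label{thm:CC}
One has $\delta=(-1)^{m-n}f^*\gamma$. In other words,
$$t_*f^!CC(\gamma)=(-1)^{m-n}CC(f^*\gamma)\:.$$
\end{thm}

\begin{proof}
We compare the values at a point of $X$. The cycle map identifies algebraic cycles of top
dimension with their Borel-Moore classes, so we may work locally in the analytic topology.
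Choose coordinates $x$ centred at the point and $y$ centred at its image, so that $f(0)=0$. We
may assume that $C$ contains the origin, since otherwise both values are zero. On $M\times C$ put
$$w=y-f(x)\:,\qquad\xi=df_x^*\eta\:.$$
The homotopy \eqref{eq:H} is then
$$H_u=\bigl(u\eta-\bar w,\ (1-u)\xi-\bar x\bigr)\colon M\times C\to\bC^n\times\bC^m\:.$$

\emph{We claim that, in some neighbourhood of the origin, no $H_u$ with $u\in[0,1]$ has a zero
other than the origin.} Suppose not. By compactness of $[0,1]$ and the curve selection lemma,
there is a real analytic curve $(u,x,y,\eta)(\tau)$ in $[0,1]\times M\times C$, $\tau\ge0$, such
that $(x,y,\eta)$ vanishes only at $\tau=0$ and
\begin{equation}\label{eq:zero}
\bar w=u\eta\:,\qquad\bar x=(1-u)\xi\:.
\end{equation}
By Lemma~\ref{lem:iso}, the analytic function $\eta\cdot\dot y$ vanishes on an interval, and
hence identically. Put $a=\re(\eta\cdot\dot w)$ and $b=\re(\xi\cdot\dot x)$. From
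$\dot y=\dot w+df_x\dot x$ and \eqref{eq:zero} we obtain
$$a+b=0\:,\qquad\frac{d}{d\tau}|w|^2=2ua\:,\qquad\frac{d}{d\tau}|x|^2=2(1-u)b\:.$$
The function $|w|^2$ is analytic, nonnegative and zero at $\tau=0$. So either $w\equiv0$, and then
$a\equiv0$; or its derivative is positive for small $\tau>0$, and then $a>0$ there. In the same way,
either $x\equiv0$ and $b\equiv0$, or $b>0$ for small $\tau>0$. Since $a+b=0$, we must have
$w\equiv0$ and $x\equiv0$, and so $y\equiv0$.

Now \eqref{eq:zero} reads $u\eta=0$ and $(1-u)\,df_0^*\eta=0$. Where $u>0$, the first equation gives
$\eta=0$. Where $u=0$, the second gives $\eta=0$, because $f$ is non-characteristic. This
contradiction proves the claim.

By (i1), $H_0$ and $H_1$ have the same index on $[M]\times\Lambda$ at the origin. We compute both
by (i3) and Lemma~\ref{lem:nash}(a). For $H_1=(\eta-\bar w,-\bar x)$, we have
$x^!([M]\times\Lambda)=\Lambda$, and $w=y$ on $\{x=0\}$. Hence
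$$\ind_0(H_1;[M]\times\Lambda)=(-1)^m\ind_0(\eta-\bar y;\Lambda)=(-1)^m\gamma(0)\:.$$
For $H_0=(-\bar w,\xi-\bar x)$, we have $w^!([M]\times\Lambda)=f^!\Lambda$ by \eqref{eq:gysin}. On
$\{w=0\}=B$ the pair $(x,\xi)$ is the proper map $t$, whose fibre over the origin is the origin.
So (i2) gives
$$\ind_0(H_0;[M]\times\Lambda)=(-1)^n\ind_0(\xi-\bar x;t_*f^!\Lambda)=(-1)^n\delta(0)\:,$$
where $(x,\xi)$ now denote the coordinates of $T^*M$. Thus $\delta(0)=(-1)^{m-n}\gamma(f(0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VRR}]
Put $j=i+m-n$. By Lemma~\ref{lem:nash}(b), Lemma~\ref{lem:pull} and Theorem~\ref{thm:CC},
$$f^!\tilde c_i(\gamma)=(-1)^if^!s_i(\Lambda)=(-1)^is_j(\Lambda')
=(-1)^js_j(CC(f^*\gamma))=\tilde c_j(f^*\gamma)\:.\qedhere$$
\end{proof}

\begin{rem}
For $0<u<1$, the zeros of $H_u$ are the points where $T^*_MM\times C$ meets the graph of
$\partial r_u$, with
$$r_u=\frac{|y-f(x)|^2}{u}+\frac{|x|^2}{1-u}\:.$$
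That the intersection number does not depend on the choice of such a distance function is known
\cite[Cor.~3.43]{MS}. The use of isotropy along a curve is also familiar, from the micro-local
Bertini-Sard theorem \cite[\S8.3]{KS}. The point of \eqref{eq:H} is that, with denominators
cleared, the equations extend to $u=0$ and $u=1$. There they impose $y=f(x)$ and $x=0$
respectively, and the non-characteristic hypothesis keeps the zero isolated at $u=0$.
\end{rem}

\end{document}
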